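\documentclass[11pt]{article}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fq}{{\mathbb F}_{q}}
\newcommand{\fm}{{\mathbb F}_{q^m}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\PG}{\mathrm{PG}}

\title{On maximum subspace designs and hyperplanes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Santonastaso and Zullo proved in 2022 that hyperplanes have at most two weights with respect to a maximum $1$-design, and deduced that these designs yield two-intersection sets and maximum sum-rank distance codes. Their proof uses a second moment computation, and later proofs go through the theory of codes in the rank and sum-rank metrics. We give a proof in a few lines of linear algebra: any two distinct nonzero scalar multiples of members of the design are complementary, so no nonzero linear form vanishes on both. The same observation gives the weight distribution and the converse, and it extends to maximum $s$-designs.
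\end{abstract}

\begin{footnotesize}
\textbf{Keywords}: Subspace design; $s$-design; scattered subspace; partial spread; MSRD code

\textbf{MSC2020}: Primary 51E23; 94B05. Secondary 51E20.

\end{footnotesize}

\section{Introduction}

Subspace designs come from the work of Guruswami and Xing \cite{GX} on list decoding. Santonastaso and Zullo \cite{SZ} studied them as objects of finite geometry and singled out the following extremal case.

Let $V$ be a $k$-dimensional vector space over $\fm$, with $m\geq 2$, and let $\cU=(U_1,\ldots,U_t)$ be a tuple of $\fq$-subspaces of $V$. The \textbf{weight} of an $\fm$-subspace $W$ of $V$ is
\[ w(W)=\sum_{i=1}^t \dim_{\fq}(U_i\cap W). \]

\begin{definition}(see \cite{SZ})
The tuple $\cU$ is an \textbf{$s$-design} if its members together span an $\fm$-subspace of dimension at least $s$, and $w(W)\leq s$ whenever $\dim_{\fm}(W)=s$. It is a \textbf{maximum $s$-design} if, in addition, $m\geq s+1$ and $\sum_{i}\dim_{\fq}(U_i)=tmk/(s+1)$.
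\end{definition}

The central result of \cite{SZ} describes how a maximum $1$-design meets the hyperplanes of $V$. The two-weight codes and strongly regular graphs of that paper are derived from it, as are the duality of maximum $1$-designs and their correspondence with maximum sum-rank distance (MSRD) codes.

\begin{theorem}(see \cite[Theorems 4.12, 4.13 and Corollary 6.3]{SZ})\label{th:main}
\begin{enumerate}
\item If $\cU$ is a maximum $1$-design, then every hyperplane $H$ of $V$ satisfies
\[ \frac{tm(k-2)}{2}\leq w(H)\leq \frac{tm(k-2)}{2}+1. \]
\item In this case the numbers of hyperplanes of the larger and of the smaller weight are, respectively,
\[ h_1=t\,\frac{q^{mk/2}-1}{q-1},\qquad h_0=\frac{q^{mk}-1}{q^m-1}-h_1. \]
Thus $h_1\neq 0$, and $h_0=0$ exactly when $t=(q-1)(q^{mk/2}+1)/(q^m-1)$.
\item Conversely, if every $U_i$ has dimension $mk/2$ and no hyperplane has weight greater than $tm(k-2)/2+1$, then $\cU$ is a maximum $1$-design.
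\end{enumerate}
\end{theorem}

For $t=1$ the two weights were found by Blokhuis and Lavrauw \cite[Theorem 4.2]{BL} through double counting. The proof in \cite{SZ} applies their theorem to each $U_i$, sets up three further counting identities, and checks by computation that a quadratic expression in the intersection numbers sums to zero. Csajb\'ok, Marino, Polverino and Zullo \cite[Theorem 2.7]{CMPZ} had carried the counting method to $t=1$ and arbitrary $s$.

A second route passes through coding theory; see \cite{ZZ,MNT} for $t=1$. Santonastaso and Sheekey \cite[Theorem 3.16]{SS} used generalized sum-rank weights to extend the correspondence with MSRD codes to maximum $s$-designs. The shortest argument of this kind known to us is written for $t=1$ by Giannoni and Neri \cite[Section 2]{GN}. It expresses the design condition as a bound on the minimum distance of a dual code, recognizes that code as optimal by the Singleton bound, and invokes Delsarte's theorem that the dual of a maximum rank distance code is again such a code.

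Our aim is to prove Theorem \ref{th:main} directly. In a maximum $1$-design the multiples $aU_i$, with $a\in\fm^*/\fq^*$, have half the dimension of $V$ and meet pairwise trivially, so any two of them add up to $V$. A hyperplane of excessive weight would provide a nonzero $\fq$-linear form vanishing on two of them. This is the whole proof of the first part. It involves no moment identities and no codes, and it includes the case $t=1$ instead of assuming it. Apart from dimension counts, it needs only the non-degeneracy of the trace form.

Both ingredients have a history. The partial spread formed by the multiples of a scattered subspace is familiar for $k=2$; see Lunardon and Polverino \cite{LP}, Havlicek and Zanella \cite{HZ}, and Casarino, Longobardi and Zanella \cite{CLZ}. Reading hyperplane weights off trace annihilators is the ordinary duality of linear sets \cite[Section 2]{Pol}, which is applied in \cite[Section 6]{SZ} once the weights are known. A trace argument also appears in \cite{BGGMN}, where it turns the rank condition for a particular family of $2$-scattered subspaces into a complementarity condition. We have not seen the two ingredients combined into a proof of Theorem \ref{th:main}. That combination is the contribution of this note; the theorems themselves belong to the authors cited with them.

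\subsection{Organization of the paper}

Section \ref{sec:prel} records three standard facts on the trace. Section \ref{sec:one} proves Theorem \ref{th:main} and recovers its consequences. Section \ref{sec:s}, which is not needed for that proof, applies the same idea to every $s$ and obtains the dimension bound, the MSRD property and the sharpness of the bound. Section \ref{sec:concl} closes with two questions.

\section{Preliminaries}\label{sec:prel}

Besides $V$, $\cU$ and $w$, we use the following notation.
\begin{itemize}
\item $[t]=\{1,\ldots,t\}$;
\item $\dim$ without a subscript is the dimension over $\fq$;
\item points and hyperplanes are $\fm$-subspaces of dimension $1$ and $k-1$ over $\fm$;
\item $V^*$ is the space of $\fm$-linear maps $V\to\fm$;
\item $\Tr$ is the trace from $\fm$ to $\fq$, so that $(a,b)\mapsto\Tr(ab)$ is a non-degenerate $\fq$-bilinear form on $\fm$.
\end{itemize}
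For $f\in V^*$ and $i\in[t]$, let
\[ A_i(f)=\{a\in\fm \colon \Tr(af(u))=0 \mbox{ for all } u\in U_i\} \]
be the orthogonal complement of $f(U_i)$ in $\fm$.

\begin{lemma}\label{lem:trace}
\begin{enumerate}[(a)]
\item Every $\fq$-linear form on $V$ equals $\Tr\circ f$ for a unique $f\in V^*$.
\item We have $a\in A_i(f)$ if and only if $\Tr\circ f$ vanishes on $aU_i$.
\item If all the $U_i$ have dimension $n$ and $f\neq 0$ has kernel $H$, then
\[ \dim(U_i\cap H)=n-m+\dim A_i(f),\qquad\mbox{hence}\qquad w(H)=t(n-m)+\sum_{i=1}^t\dim A_i(f). \]
\end{enumerate}
\end{lemma}
\begin{proof}
A nonzero $f$ maps onto $\fm$, so $\Tr\circ f\neq0$. Hence $f\mapsto\Tr\circ f$ is an injective $\fq$-linear map between spaces of dimension $mk$, which gives (a). Part (b) holds because $af(u)=f(au)$. For (c), note that $\dim(U_i\cap H)=n-\dim f(U_i)$ and $\dim f(U_i)=m-\dim A_i(f)$.
\end{proof}

\section{Maximum \texorpdfstring{$1$}{1}-designs}\label{sec:one}

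\subsection{Intersection with hyperplanes}

Call two pairs $(i,a),(j,b)\in[t]\times\fm^*$ \textbf{independent} if $i\neq j$ or $a/b\notin\fq$.

\begin{lemma}\label{lem:spread}
All points have weight at most $1$ if and only if $aU_i\cap bU_j=\{0\}$ for all independent $(i,a),(j,b)$.
\end{lemma}
\begin{proof}
A point has weight at least $2$ exactly when it contains nonzero vectors $u\in U_i$ and $v\in U_j$ with $i\neq j$ or $v\notin\fq u$. Two nonzero vectors $u,v$ lie in the same point exactly when $au=bv$ for some $a,b\in\fm^*$, and then $v\notin\fq u$ means $a/b\notin\fq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $n=mk/2$, so that $t(n-m)=tm(k-2)/2$.

\smallskip\noindent
\textbf{Part 1.} By Lemma \ref{lem:spread} we have $aU_i\cap U_i=\{0\}$ for $a\notin\fq$, so $\dim U_i\leq n$. The dimensions add up to $tn$, hence all of them equal $n$. By the same lemma,
\begin{equation}\label{eq:compl}
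V=aU_i\oplus bU_j\qquad\mbox{for all independent }(i,a),(j,b).
\end{equation}
Let $H=\ker f$ be a hyperplane. By Lemma \ref{lem:trace}(c) it is enough to show that $\sum_i\dim A_i(f)\leq 1$. Otherwise there are independent $(i,a),(j,b)$ with $a\in A_i(f)$ and $b\in A_j(f)$. The nonzero form $\Tr\circ f$ then vanishes on both $aU_i$ and $bU_j$, contradicting \eqref{eq:compl}.

\smallskip\noindent
\textbf{Part 2.} Fix $i$. Since $U_i$ has codimension $n$, there are $q^n-1$ nonzero $g\in V^*$ such that $\Tr\circ g$ vanishes on $U_i$. Those with a given kernel $H=\ker f$ are the maps $af$ with $a\in A_i(f)\setminus\{0\}$, and by Part 1 there are $q-1$ of them or none. So $A_i(f)\neq\{0\}$ for exactly $(q^n-1)/(q-1)$ hyperplanes. A hyperplane of the larger weight has this property for exactly one $i$, and a hyperplane of the smaller weight for none. This gives $h_1$, and $h_0$ counts the remaining hyperplanes.

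\smallskip\noindent
\textbf{Part 3.} The $U_i$ are nonzero, so if $\cU$ is not a $1$-design then Lemma \ref{lem:spread} gives independent $(i,a),(j,b)$ with $aU_i\cap bU_j\neq\{0\}$. Then $aU_i+bU_j\neq V$, so some nonzero form $\Tr\circ f$ vanishes on this sum. Now $a\in A_i(f)$ and $b\in A_j(f)$, whence $w(\ker f)\geq t(n-m)+2$, contrary to the assumption.
\end{proof}

\subsection{Two-intersection sets, ordinary duals and optimality}\label{sec:conseq}

The linear set $L_{U_i}$ consists of the points of $\PG(k-1,q^m)$ that meet $U_i$ non-trivially.

\begin{corollary}(see \cite[Corollary 4.14]{SZ})\label{cor:two}
Let $\cU$ be a maximum $1$-design, $k\geq2$ and $n=mk/2$. Every hyperplane meets $L=L_{U_1}\cup\ldots\cup L_{U_t}$ in
\[ t\,\frac{q^{n-m}-1}{q-1}\qquad\mbox{or}\qquad t\,\frac{q^{n-m}-1}{q-1}+q^{n-m} \]
points. Both numbers occur if and only if $L\neq\PG(k-1,q^m)$.
\end{corollary}
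\begin{proof}
As points have weight at most $1$, an $\fm$-subspace $W$ contains $\sum_i (q^{\dim(U_i\cap W)}-1)/(q-1)$ points of $L$. For a hyperplane the exponents equal $n-m$, with at most one exception, which equals $n-m+1$. For $W=V$ we get $|L|=h_1$, so $h_0$ is also the number of points outside $L$.
\end{proof}

The \textbf{ordinary dual} of $U_i$ is $U_i^\perp=\{f\in V^*\colon \Tr\circ f \mbox{ vanishes on } U_i\}$. Identifying $V^*$ with $V$ through a non-degenerate reflexive sesquilinear form gives the definition used in \cite{Pol,SZ}.

\begin{corollary}(see \cite[Theorem 6.2]{SZ})
If $\cU$ is a maximum $1$-design, then so is $(U_1^\perp,\ldots,U_t^\perp)$.
\end{corollary}
\begin{proof}
We have $\dim U_i^\perp=mk/2$, and $U_i^\perp\cap\langle f\rangle_{\fm}=\{af\colon a\in A_i(f)\}$ for $f\neq0$. So the point $\langle f\rangle_{\fm}$ has weight $\sum_i\dim A_i(f)\leq1$.
\end{proof}

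Suppose that the $U_i$ together span $V$ over $\fm$ and all have dimension $n\geq m$. Evaluating the maps $f\in V^*$ on an $\fq$-basis of each $U_i$ gives the $k$-dimensional sum-rank metric code $\mathrm{C}(\cU)$ associated with $\cU$; see \cite{NSZ}. The word defined by $f$ has sum-rank weight $\sum_i\dim f(U_i)$, so the minimum distance is
\begin{equation}\label{eq:dist}
d=tm-\max_{f\neq0}\sum_{i=1}^t\dim A_i(f).
\end{equation}
The code is called \textbf{MSRD}, and $\cU$ is called \textbf{optimal}, if $mk=n(tm-d+1)$. This is the case of equality in the Singleton bound of \cite{BGR}.

\begin{corollary}(see \cite[Theorem 6.4]{SZ})
Let $k\geq2$, and let the $U_i$ have dimension $mk/2$ and together span $V$ over $\fm$. Then $\mathrm{C}(\cU)$ is MSRD if and only if $\cU$ is a maximum $1$-design, and in this case $d=tm-1$.
\end{corollary}
\begin{proof}
Here the MSRD condition reads $d=tm-1$, that is, the maximum in \eqref{eq:dist} equals $1$. Apply Lemma \ref{lem:trace}(c) and Theorem \ref{th:main}, recalling that $h_1\neq0$.
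\end{proof}

\section{Maximum \texorpdfstring{$s$}{s}-designs}\label{sec:s}

In this section $1\leq s<\min\{m,k\}$, and two multiples are replaced by $s+1$. Given labels $i_1,\ldots,i_r\in[t]$, not necessarily distinct, call a list of scalars $a_1,\ldots,a_r\in\fm$ \textbf{independent} if, for each $i$, the entries with label $i$ are linearly independent over $\fq$. We use the same word for lists of vectors $u_j\in U_{i_j}$.

\subsection{The dimension bound and optimality}

The next lemma extends Lemma \ref{lem:spread}. For $t=1$ it is a coordinate-free form of the known description of scattered subspaces by relations of low rank; see \cite{MNT} and \cite[Lemma 2.2]{GN}.

\begin{lemma}\label{lem:direct}
Assume that the $U_i$ together span an $\fm$-subspace of dimension at least $s$. Then $\cU$ is an $s$-design if and only if the sum $a_1U_{i_1}+\ldots+a_{s+1}U_{i_{s+1}}$ is direct for every independent list of $s+1$ labelled scalars. In particular, the members of an $s$-design have dimension at most $mk/(s+1)$.
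\end{lemma}
\begin{proof}
By a \emph{relation} we mean an equation
\[ a_1u_1+\ldots+a_ru_r=0,\qquad r\leq s+1,\quad a_j\in\fm,\quad u_j\in U_{i_j}, \]
with at least one nonzero term. Since $m\geq s+1$, a shorter independent list of scalars extends to one of length $s+1$. So one of the sums fails to be direct exactly when there is a relation with independent scalars.

Next, $\cU$ fails to be an $s$-design exactly when there is a relation with independent vectors. Indeed, an $s$-dimensional $\fm$-subspace of weight greater than $s$ contains an independent list of $s+1$ vectors, and these satisfy a relation. Conversely, the vectors of such a relation span a subspace $W$ with $\dim_{\fm}(W)<r\leq w(W)$. As long as $\dim_{\fm}(W)<s$, adjoin to $W$ a vector of some $U_i$ lying outside it. Each step raises the dimension by one and the weight by at least one, so we reach dimension $s$ with weight greater than $s$.

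It remains to see that a shortest relation of either kind is of both kinds. Take a shortest one with independent scalars. If its vectors are not independent then, after reordering, $u_r=\sum_{j<r}c_ju_j$, with $c_j\in\fq$ and $c_j=0$ unless $i_j=i_r$. Some $u_j$ with $j<r$ is nonzero, and so
\[ \sum_{j<r}(a_j+c_ja_r)u_j=0 \]
is a shorter relation with independent scalars, a contradiction. Symmetrically, in a relation with independent vectors, such a dependence $a_r=\sum_{j<r}c_ja_j$ gives the shorter relation $\sum_{j<r}a_j(u_j+c_ju_r)=0$, again with independent vectors.

For the last assertion, take all $s+1$ labels equal.
\end{proof}

Hence all members of a maximum $s$-design have dimension $mk/(s+1)$.

\begin{theorem}(cf.\ \cite[Theorem 3.16]{SS}, and \cite{CMPZ,ZZ} for $t=1$)\label{th:s}
If every $U_i$ has dimension $n=mk/(s+1)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\cU$ is a maximum $s$-design;
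\item $V=a_1U_{i_1}\oplus\ldots\oplus a_{s+1}U_{i_{s+1}}$ for every independent list of $s+1$ labelled scalars;
\item $w(H)\leq t(n-m)+s$ for every hyperplane $H$;
\item the $U_i$ together span $V$ over $\fm$, and $\mathrm{C}(\cU)$ is MSRD.
\end{enumerate}
\end{theorem}
\begin{proof}
As $(s+1)n=\dim V$, a sum of $s+1$ nonzero multiples is direct if and only if it equals $V$. Condition (ii) forces the $U_i$ to span $V$, so Lemma \ref{lem:direct} shows that (i) and (ii) are equivalent.

By Lemma \ref{lem:trace}, the sum $\sum_j a_jU_{i_j}$ differs from $V$ if and only if there is $f\neq0$ with $a_j\in A_{i_j}(f)$ for all $j$. For a given $f$, an independent list of $s+1$ such scalars exists if and only if $\sum_i\dim A_i(f)\geq s+1$. By Lemma \ref{lem:trace}(c), (ii) and (iii) are equivalent.

The sum attached to an independent list of length $s$ is never $V$, so the maximum in \eqref{eq:dist} is always at least $s$. Thus (iii) says that this maximum equals $s$, which is the MSRD condition $d=tm-s$. The spanning condition in (iv) follows from (ii).
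\end{proof}

\subsection{Sharpness of the bound}

Condition (ii) also gives a quick verification of the maximum $s$-designs of \cite{SZ}, which are direct sums of the systems of linearized Reed--Solomon codes \cite{MP}. The elimination step below is the classical one for Vandermonde and Moore matrices.

\begin{proposition}(see \cite[Theorem 4.8]{SZ})\label{prop:ex}
Let $k=\ell(s+1)$ and $t\leq q-1$. Choose $\alpha_1,\ldots,\alpha_t\in\fm^*$ with distinct norms over $\fq$, and let $\theta_i(x)=\alpha_ix^q$ act coordinatewise on $\fm^{\ell}$. The subspaces
\[ U_i=\{(x,\theta_i(x),\ldots,\theta_i^s(x))\colon x\in\fm^{\ell}\},\qquad i\in[t], \]
form a maximum $s$-design in $\fm^k$.
\end{proposition}
\begin{proof}
Each $U_i$ has dimension $m\ell=mk/(s+1)$. We show by induction on $r$ that, for an independent list $a_1,\ldots,a_r$, the equations
\[ (E_h)\qquad \sum_{j=1}^r a_j\theta_{i_j}^h(x_j)=0,\qquad 0\leq h<r, \]
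force $x_1=\ldots=x_r=0$. The case $r=s+1$ is condition (ii) of Theorem \ref{th:s}.

The case $r=1$ is clear. For $r>1$, scale the list so that $a_r=1$. Applying $\theta_{i_r}$ to $(E_h)$ and subtracting the result from $(E_{h+1})$ gives
\[ \sum_{j<r}b_j\,\theta_{i_j}^h\bigl(\theta_{i_j}(x_j)\bigr)=0,\qquad 0\leq h<r-1,\qquad\mbox{where } b_j=a_j-\frac{\alpha_{i_r}}{\alpha_{i_j}}\,a_j^q. \]
The $\fq$-linear map $a\mapsto a-(\alpha_{i_r}/\alpha_i)a^q$ has kernel $\fq=\fq a_r$ if $i=i_r$. If $i\neq i_r$ it is injective, as one sees by taking norms. So $b_1,\ldots,b_{r-1}$ is an independent list. By induction $x_j=0$ for $j<r$, and then $(E_0)$ gives $x_r=0$.
\end{proof}

\begin{remark}
Finiteness of the fields was needed only in Part 2 of Theorem \ref{th:main}, in Corollary \ref{cor:two} and in Proposition \ref{prop:ex}. The other proofs apply to any field extension $E/K$ of degree $m$, with $\Tr$ replaced by any nonzero $K$-linear form $\lambda$ on $E$, because $(a,b)\mapsto\lambda(ab)$ is always non-degenerate.
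\end{remark}

\section{Conclusions and open problems}\label{sec:concl}

The design condition says that certain sums of multiples of the $U_i$ are direct, and the hyperplane condition says that the same sums fill $V$. In dimension $mk/(s+1)$ these statements coincide. The same mechanism underlies the information set proof that the dual of an MDS code is MDS. Two questions are not addressed by this argument.

\begin{itemize}
\item By \eqref{eq:compl}, a maximum $1$-design amounts to a partial spread of $mk/2$-dimensional subspaces made up of $t$ regular orbits of $\fm^*/\fq^*$. Can results on partial spreads narrow the gap between the bound on $t$ given by $h_0\geq0$ and the constructions in \cite{SZ,SS,Gia}?
\item Is there an equally simple description by scalar multiples when the $s$-dimensional subspaces are allowed weight up to some $A>s$?
\end{itemize}

\end{document}
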